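\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\W}{\mathcal W}

\begin{document}
\title[Positive operators and interpolation]{Positive operators do not determine interpolation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $1<p<q\le\infty$, a reflexive Orlicz space $L^F$, with $F$ as close to $t^p$ as we please, is constructed so that the interpolation spaces of $(L^F,L^q)$ are not determined by order. A rearrangement invariant space with the Fatou property is shown to interpolate every positive operator but not every linear operator. A second such space interpolates every linear operator but not every quasilinear one, and none of its convexifications interpolates the convexified couple. Both results come from a construction that builds arbitrary finite systems of two-weight inequalities into one Orlicz function.

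A Calder\'on couple of sequence lattices is also given, none of whose convexifications is a Calder\'on couple. This answers a question of Avni and Cwikel.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}
Order is the main tool for describing the interpolation spaces of a couple of function spaces. The classical descriptions use majorants and inequalities between nonnegative functions, and the operators which prove them complete can be taken positive. We ask whether this is a feature of the theory or only of its examples. It turns out to be a feature of the examples, even among reflexive Orlicz spaces.

Consider the couple $(L^p,L^q)$. If $f$ and $g$ are nonnegative and
\[
K(g,t;L^p,L^q)\le K(f,t;L^p,L^q)\quad\text{for all }t>0,
\]
then some \emph{positive} operator, bounded on both spaces, takes $f$ to $g$. See \cite{Ca,LS,Sp,Cw}. So a function space preserved by the positive operators of this couple is monotone with respect to the $K$-functional. It is therefore preserved by all linear operators of the couple, and by the quasilinear ones too. Its convexifications interpolate the convexified couples as well. The same approach describes the interpolation spaces of couples of down spaces. This was done on the line by Masty{\l}o and Sinnamon \cite{MS} and on any measure space with an ordered core by Santacruz Hidalgo and Sinnamon \cite{SS}, who reduce the problem to the half line with a pair of positive maps.

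For a general couple the $K$-functional is not enough. Kalton \cite{K} showed that it can fail to describe the interpolation spaces of $(L^F,L^\infty)$ even when $F$ is regularly varying. One may still hope that positive operators are enough. Lozanovski\u{\i} \cite{Lo} found a Calder\'on product $X_0^{1-\theta}X_1^\theta$, which positive operators always preserve, that is not an interpolation space. But Ovchinnikov \cite{O}, using Grothendieck's inequality, proved that this cannot happen to any Calder\'on--Lozanovski\u{\i} space when $X_0$ and $X_1$ have the Fatou property. Interpolation of positive operators is studied further in \cite{CFK}. We know of no earlier couple with the Fatou property for which positive and linear operators give different interpolation spaces, apart from questions of exact constants.

Avni and Cwikel \cite{AC} raised a related question: Is the convexification of a Calder\'on couple of Banach function lattices again a Calder\'on couple? They proved that it is when the lattices are Dedekind complete and the Calder\'on property can be realized by positive operators.

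Section \ref{background} fixes terminology. The question of Avni and Cwikel is answered in Section \ref{calderon}, which is independent of the rest. Section \ref{systems} gives two finite-dimensional examples of simultaneous weighted inequalities. In Section \ref{convex} any such system is replaced by a single inequality for convex functions, and in Section \ref{orlicz} these are assembled into one Orlicz function. The main result, Theorem \ref{main}, is proved in Section \ref{interp}.

\begin{definition}
Let $(X_0,X_1)$ be a couple of Banach function spaces.
\begin{enumerate}[label=(\alph*)]
\item A linear map on $X_0+X_1$ is \emph{admissible} if it is bounded on $X_0$ and on $X_1$. It is an \emph{admissible contraction} if both norms are at most $1$.
\item An intermediate Banach space is an \emph{interpolation space} if every admissible operator maps it into itself. It is \emph{exact} if every admissible contraction is a contraction on it. Adding the words \emph{for positive operators} restricts both requirements to positive operators.
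\item A map $N$ from the positive cone of $X_0+X_1$ to itself is a \emph{monotone quasilinear operator with constant $c$} if it is positive homogeneous and order preserving, and $N(g+h)\le c(Ng+Nh)$. If $c=1$ we call it \emph{monotone sublinear}.
\item For $1\le\kappa<\infty$, the \emph{convexification} $X^{(\kappa)}$ of $X$ is the space with norm $\||h|^\kappa\|_X^{1/\kappa}$.
\end{enumerate}
\end{definition}

Here is a preview of the results. In the first two, $1<p<q\le\infty$ and $L^F$ is one reflexive Orlicz space on $[0,1]$. The ratio $F(t)/t^p$ may be made to oscillate within any prescribed bounds that tend to $0$ and $\infty$.

\medskip\noindent\textbf{Positive Operators:} A rearrangement invariant space with the Fatou property is an exact interpolation space of $(L^F,L^q)$ for positive operators but is not an interpolation space.

\medskip\noindent\textbf{Quasilinear Operators and Convexification:} Another such space is an exact interpolation space. For every $c>1$ it fails to interpolate monotone quasilinear operators with constant $c$. For every $\kappa>1$ its convexification fails to interpolate the convexified couple.

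\medskip\noindent\textbf{Calder\'on Couples:} There is a Calder\'on couple $(Y_0,Y_1)$ of Banach sequence lattices such that $(Y_0^{(\kappa)},Y_1^{(\kappa)})$ is not a Calder\'on couple for any $\kappa>1$.

\medskip
The space $Y_1$ lacks the Fatou property. We do not decide the question of Avni and Cwikel for couples that have it, nor do we characterize the Calder\'on couples of function spaces.

\section{Notation and Background}\label{background}
Scalars are real, $p'$ is the conjugate of $p$, and $0/0$ is read as $0$. The size of a finite set and the Lebesgue measure of a subset of $[0,1]$ are both denoted by $|\cdot|$.

\subsection{Function spaces}
A \emph{Banach function space} is a Banach space $X$ of measurable functions such that $|g|\le|h|$ and $h\in X$ imply $g\in X$ and $\|g\|_X\le\|h\|_X$. It has the \emph{Fatou property} if $0\le h_n\uparrow h$ and $\sup\|h_n\|_X<\infty$ imply $h\in X$ and $\|h_n\|_X\uparrow\|h\|_X$. For a lattice norm this property implies completeness. As in \cite{SS}, $X$ is \emph{universally rearrangement invariant} (u.r.i.) if it also contains $g$, with $\|g\|_X\le\|h\|_X$, whenever $h\in X$ and
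\begin{equation}\label{hlp}
\int_0^tg^*\le\int_0^th^*\quad\text{for all }t>0.
\end{equation}
If $g,h\in L^1[0,1]$ satisfy \eqref{hlp}, then a positive admissible contraction on $(L^1,L^\infty)$ takes $|h|$ to $|g|$. Such an operator is a contraction on every u.r.i.\ space. See \cite{Ca} or \cite[Chapter 3, Section 2]{BS}.

The Orlicz space $L^F$ on $[0,1]$ has norm $\|h\|_F=\inf\{\lambda>0:\int F(|h|/\lambda)\le1\}$. It is u.r.i.\ and has the Fatou property. If $tF'(t)/F(t)$ stays in a compact subset of $(1,\infty)$, then $L^F$ is reflexive, and $0\le h_n\uparrow h\in L^F$ implies $\|h-h_n\|_F\to0$.

\subsection{Calder\'on couples}
The $K$-functional is
\[
K(f,t;X_0,X_1)=\inf\{\|f_0\|_{X_0}+t\|f_1\|_{X_1}:f=f_0+f_1\}.
\]
We call $(X_0,X_1)$ a \emph{Calder\'on couple} if, whenever $K(g,t;X_0,X_1)\le K(f,t;X_0,X_1)$ for all $t>0$, some admissible operator takes $f$ to $g$.

We will use the Hahn--Banach--Kantorovich theorem \cite[Theorem 1.25]{AB}: If $\rho$ is a sublinear map from a vector space into a Dedekind complete vector lattice, then a linear map dominated by $\rho$ on a subspace has a linear extension dominated by $\rho$.

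\section{Convexification of Calder\'on Couples}\label{calderon}
Partition the positive integers into consecutive finite intervals $I_1,I_2,\dots$ with
\[
|I_m|\ge2^{m^2}(1+|I_1|+\dots+|I_{m-1}|).
\]
Let $w_k=2^{k^2}$, and let $D$ and $E$ be the sequence spaces with norms
\[
\|x\|_D=\sup_kw_k|x_k|\quad\text{and}\quad\|x\|_E=\sup_n\sum_{k\in I_n}|x_k|.
\]
Fix a free ultrafilter $\mathcal U$ and set
\[
E_0=\Big\{x\in E:\lim_{n\to\mathcal U}\max_{k\in I_n}|x_k|=0\Big\}.
\]
This is a closed ideal of $E$, and $D\subseteq E_0$. The unit vectors are denoted by $e_k$.

\begin{lemma}\label{DE}
$(D,E)$ is a Calder\'on couple.
\end{lemma}
\begin{proof}
Write $K(x,t)$ for the $K$-functional and put $\tau_k(x)=\|x\chi_{[k,\infty)}\|_E$. Since $\sum_{l\ge k}1/w_l\le2/w_k$, we have $w_k\tau_k(x)\le2\|x\|_D$. Hence $w_k\tau_k(x)\le2K(x,w_k)$.

Suppose $K(g,\cdot)\le K(f,\cdot)$. For each $k$, choose $l(k)\le k$ to maximize $w_l|f_l|$ over $l\le k$, and set
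\[
(Ux)_k=\frac{w_{l(k)}}{w_k}\sgn(f_{l(k)})\,x_{l(k)}.
\]
This is a contraction on $D$. It is bounded on $E$ because $|(Ux)_k|\le|x_k|+2^{1-2k}\|x\|_E$. Also $Uf\ge|f|$ and
\[
K(f,w_k)\le\max_{l\le k}w_l|f_l|+w_k\tau_{k+1}(f)\le2w_k\tau_k(Uf).
\]
So $h=4Uf$ satisfies $\tau_k(g)\le\tau_k(h)$ for all $k$. It remains to map $h$ to $g$.

Fix $n$ and let $k_n=\min I_{n+1}$. Choose a linear functional $\lambda_n$ on $E$ with $|\lambda_n(x)|\le\tau_{k_n}(x)$ and $\lambda_n(h)=\tau_{k_n}(h)$. Append to $I_n$ a last index $*$ and write $x_*=\lambda_n(x)$. With sums taken over $I_n$ on the left and over $I_n\cup\{*\}$ on the right,
\[
\sum_{l\ge k}|g_l|\le\tau_k(h)\le\sum_{l\ge k}h_l,\qquad k\in I_n.
\]
Using the same ranges, let $G_k=[\sum_{l>k}|g_l|,\sum_{l\ge k}|g_l|)$ and $H_k=[\sum_{l>k}h_l,\sum_{l\ge k}h_l)$. Then $G_k\subseteq\cup_{l\ge k}H_l$. Define
\[
(Rx)_k=\sgn(g_k)\sum_{l\ge k}\frac{|G_k\cap H_l|}{h_l}\,x_l,\qquad k\in I_n,
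\]
where $|G_k\cap H_l|$ is a length. Doing this for every $n$ gives a linear map with $Rh=g$. The coefficients of each $x_l$ in the block $I_n$ have absolute sum at most $1$. Therefore $\|Rx\|_E\le2\|x\|_E$, and $|(Rx)_k|\le2\tau_k(x)\le4\|x\|_D/w_k$ for $x\in D$. Thus $R$ is admissible.
\end{proof}

The next lemma depends on the lifting property of $\ell^1$, which convexification destroys.

\begin{lemma}\label{proj}
There is a bounded projection $P$ of $E$ onto $E_0$.
\end{lemma}
\begin{proof}
Call two elements of $\prod_nI_n$ equivalent if they agree on a set in $\mathcal U$, and let $\Gamma$ contain one element of each class. Set $(Qx)_\gamma=\lim_{n\to\mathcal U}x_{\gamma(n)}$ for $\gamma\in\Gamma$. Finitely many elements of $\Gamma$ are pairwise different on a set in $\mathcal U$, so $Q:E\to\ell^1(\Gamma)$ is a contraction. By considering the class of a sequence at which the maxima over the $I_n$ are attained, we see that the kernel of $Q$ is $E_0$. The contraction $L:\ell^1(\Gamma)\to E$ that sends the unit vector at $\gamma$ to $\sum_ne_{\gamma(n)}$ satisfies $QL=I$. Take $P=I-LQ$.
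\end{proof}

Let $Y_0=D\oplus D$ and $Y_1=E\oplus E_0$, with the sum norms. These are Banach function spaces over two copies of the positive integers. The last step of the next proof adapts Whitley's argument \cite{W} that $c_0$ is not complemented in $\ell^\infty$.

\begin{theorem}\label{AC}
$(Y_0,Y_1)$ is a Calder\'on couple. If $1<\kappa<\infty$, then $(Y_0^{(\kappa)},Y_1^{(\kappa)})$ is not a Calder\'on couple.
\end{theorem}
\begin{proof}
Since $D\subseteq E_0$, the $K$-functional of $(x',x'')\in Y_1$ is the sum of the $K$-functionals of $x'$ and $x''$ in $(D,E)$. Suppose that of $(g',g'')$ is dominated by that of $(f',f'')$, and let $f=|f'|+|f''|$. The $K$-functionals of $g'$ and $g''$ are at most that of $2f$. By Lemma \ref{DE}, there are admissible operators on $(D,E)$ with $T'f=g'$ and $T''f=g''$. The map
\[
(x',x'')\mapsto(T'x,PT''x),\qquad x=(\sgn f')x'+(\sgn f'')x'',
\]
is admissible on $(Y_0,Y_1)$, since $P$ is the identity on $D$. It takes $(f',f'')$ to $(g',g'')$. This proves the first statement.

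Now fix $\kappa>1$ and let $f_k=w_k^{-1/(2\kappa)}$. Then $f\in E_0^{(\kappa)}$ and $D^{(\kappa)}\subseteq E_0^{(\kappa)}$, so $(f,0)$ and $(0,f)$ have the same $K$-functional in the convexified couple. If that couple were a Calder\'on couple, there would be a linear map $T$ with $Tf=f$ and a constant $C$ bounding both
\[
T:D^{(\kappa)}\to D^{(\kappa)}\quad\text{and}\quad T:E^{(\kappa)}\to E_0^{(\kappa)}.
\]
Let $t_{kl}=(Te_l)_k$. Then $|t_{kl}|\le C\min(1,(w_l/w_k)^{1/\kappa})$. The series $\sum f_le_l$ converges in $E^{(\kappa)}$, so $f_k=\sum_lt_{kl}f_l$. It follows that, as $k\to\infty$,
\begin{equation}\label{diag}
|t_{kk}-1|\le C\sum_{l\ne k}\min\Big(\frac{w_l}{w_k},\frac{w_k}{w_l}\Big)^{1/(2\kappa)}\to0\quad\text{and}\quad\sum_{l<k}|t_{kl}|\to0.
\end{equation}

For all $k$ and $m$, $\sum_{l\in I_m}|t_{kl}|^{\kappa'}\le C^{\kappa'}$. So at most $(C2^m)^{\kappa'}$ indices $l\in I_m$ have $|t_{kl}|>2^{-m}$. By the growth of $|I_m|$, there is an $m_0$ such that for $m\ge m_0$ at least $2^m$ indices $l\in I_m$ satisfy
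\begin{equation}\label{good}
|t_{kl}|\le2^{-m}\quad\text{for all }k\in I_1\cup\dots\cup I_{m-1}.
\end{equation}
Label $2^m$ of these by the binary words of length $m$. For an infinite binary sequence $\beta$, let $\gamma_\beta(m)$ be the index labelled by its first $m$ terms, and put $x^\beta_n=\sum_{m\ge n}e_{\gamma_\beta(m)}$ for $n\ge m_0$. By \eqref{good}, the limit $s_k(\beta)=\lim_n(Tx_n^\beta)_k$ exists.

If $\beta_1,\dots,\beta_N$ are distinct and $n$ is large, the $x_n^{\beta_i}$ are disjoint and every sum $\sum\pm x_n^{\beta_i}$ has norm $N^{1/\kappa}$ in $E^{(\kappa)}$. Hence $\sum_i|s_k(\beta_i)|\le CN^{1/\kappa}$. Since $\kappa>1$, each $s_k$ vanishes off a countable set. Choose $\beta$ with $s_k(\beta)=0$ for every $k$, and let $x=x_{m_0}^\beta$. Then $(Tx)_k=\sum_{m\ge m_0}t_{k,\gamma_\beta(m)}$ for all $k$. When $k=\gamma_\beta(n)$, \eqref{good} gives
\[
|(Tx)_k-t_{kk}|\le\sum_{l<k}|t_{kl}|+2^{-n}.
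\]
By \eqref{diag}, $(Tx)_{\gamma_\beta(n)}\to1$. So $Tx\notin E_0^{(\kappa)}$, a contradiction.
\end{proof}

\section{Systems of Weights}\label{systems}
From now on $1<p<\infty$ is fixed.

\begin{definition}
A \emph{system} $\W$ on a finite set $\Omega$ is a finite list of pairs $(v_j,w_j)$ of strictly positive functions on $\Omega$. For a matrix $S=(S(y,x))_{y,x\in\Omega}$ and $1<r<\infty$, let $\|S\|_{\W,r}$ be the least $C$ such that
\[
\sum_yw_j(y)|Sa(y)|^r\le C^r\sum_xv_j(x)|a(x)|^r\quad\text{for all $j$ and all $a\in\mathbb R^\Omega$}.
\]
Let $\sigma(S)=|\Omega|^{-1}\sum_{x,y}S(y,x)$. A matrix $G$ is \emph{flat, with value $c$}, if $|G(y,x)|\le1/|\Omega|$ for all $x,y$ and every row of $G$ has sum $c$.
\end{definition}

A flat matrix is a contraction on $\ell^r(\Omega)$ for $1\le r\le\infty$.

Our first system separates signed matrices from nonnegative ones. Among three signs, two must agree. Yet there is a signed measure of mass $1$ on triples of signs whose two-dimensional marginals never allow agreement. This is Specker's triangle \cite{Spe}. We combine it with a Hadamard matrix, in the manner of the pattern matrices of \cite{Sh}.

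\begin{lemma}\label{hadamard}
Let $\delta=\min(1/p,1/p')$ and $M=4^n$ with $n\ge2$. There are a system $\W$ and a flat matrix $G$, with value at least $1/4$ and $\|G\|_{\W,p}\le2$, such that
\[
\sigma(S)\le3M^{-\delta}\|S\|_{\W,p}\quad\text{for every nonnegative matrix }S.
\]
\end{lemma}
\begin{proof}
Let $H$ be the $n$th Kronecker power of the $4\times4$ matrix with $-1$ on the diagonal and $1$ elsewhere. It is symmetric, its entries are $\pm1$, its row sums are $M^{1/2}$, and $H^2=MI$. So $H/M$ is a contraction on $\ell^1$ and $\ell^\infty$ and has norm $M^{-1/2}$ on $\ell^2$. By the Riesz--Thorin theorem, its norm on $\ell^p$ is at most $M^{-\delta}$.

Let $\Omega=\{1,\dots,M\}^3$. For $x,y\in\Omega$, put $z_i=H(y_i,x_i)$ and
\[
G(y,x)=\frac{1-z_1z_2-z_1z_3-z_2z_3}{2M^3}.
\]
The numerator is $\pm2$, so $G$ is flat with value $(1-3/M)/2\ge1/4$. If $\{i,j,l\}=\{1,2,3\}$ and $z_i=z_j$, then
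\begin{equation}\label{cancel}
G(y,x)=-M^{-3}z_iz_l.
\end{equation}
For $\rho=(i,j,\alpha,\beta)$, with $1\le i<j\le3$ and $1\le\alpha,\beta\le M$, set
\[
P_\rho=\{x:x_i=\alpha,\ x_j=\beta\}\quad\text{and}\quad Q_\rho=\{y:H(y_i,\alpha)=H(y_j,\beta)\}.
\]
Two of $z_1,z_2,z_3$ always agree, so these $3M^2$ rectangles $Q_\rho\times P_\rho$ cover $\Omega\times\Omega$.

Suppose $a$ is supported on $P_\rho$, and view it as a function of the remaining coordinate $x_l$. By \eqref{cancel}, $|Ga(y)|=M^{-3}|Ha(y_l)|$ for $y\in Q_\rho$. There are at most $M^2$ choices of $(y_i,y_j)$, so
\begin{equation}\label{corner}
\sum_{y\in Q_\rho}|Ga(y)|^p\le M^{2-2p-\delta p}\sum_{x\in P_\rho}|a(x)|^p.
\end{equation}
Let $v_\rho=1$ on $P_\rho$ and $v_\rho=\Lambda$ elsewhere. Let $w_\rho=M^{2p+\delta p-2}$ on $Q_\rho$ and $w_\rho=1/\Lambda$ elsewhere. As $\Lambda\to\infty$, the entries of the matrix $w_\rho(y)^{1/p}G(y,x)v_\rho(x)^{-1/p}$ outside $Q_\rho\times P_\rho$ tend to zero. By \eqref{corner}, we may fix $\Lambda$ so large that the system $\W$ of all pairs $(v_\rho,w_\rho)$ has $\|G\|_{\W,p}\le2$.

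Suppose $S$ is nonnegative and $\|S\|_{\W,p}\le1$. Since $|P_\rho|=M$ and $|Q_\rho|\le M^3$, H\"older's inequality gives
\[
\sum_{y\in Q_\rho}\sum_{x\in P_\rho}S(y,x)\le M^{3/p'}\big(M^{2-2p-\delta p}M\big)^{1/p}=M^{1-\delta}.
\]
Sum over the cover and divide by $M^3$ to get $\sigma(S)\le3M^{-\delta}$.
\end{proof}

The second system separates the exponent $p$ from all larger ones.

\begin{lemma}\label{average}
For each $n\ge1$ there is a system $\W$ such that $\sigma(S)\le2^{-n}\|S\|_{\W,p}$ for every matrix $S$. If $\kappa>1$ and $n$ is sufficiently large, depending on $\kappa$, then the matrix $G$ with all entries $1/|\Omega|$ satisfies $\|G\|_{\W,\kappa p}\le2$.
\end{lemma}
\begin{proof}
Let $\lambda=2^n$, $M=2^{n^2}$ and $\Omega=\{1,\dots,M\}$. For $j\in\Omega$, let $v_j(j)=1$, let $v_j=(\lambda M)^p$ elsewhere, and let $w_j$ be the constant $\lambda^pM^{p-1}$. If $\|S\|_{\W,p}\le1$, testing the $j$th inequality on the $j$th unit vector gives
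\[
\sum_y|S(y,j)|\le M^{1/p'}\big(\lambda^{-p}M^{1-p}\big)^{1/p}=1/\lambda.
\]
Hence $\sigma(S)\le1/\lambda$.

If $\sum v_j|a|^{\kappa p}\le1$, then the mean of $|a|$ is at most $1/M+(\lambda M)^{-1/\kappa}$. Also $\sum w_j=(\lambda M)^p$. Therefore $\|G\|_{\W,\kappa p}\le(\lambda M)^{1/\kappa}/M+1$, which tends to $1$ as $n\to\infty$.
\end{proof}

\section{From a System to Convex Functions}\label{convex}
A convex function that differs slowly from $t^p$ can imitate different weights at different heights. This lets us replace a whole system by one inequality.

For $0<\varepsilon\le(p-1)/4$, an \emph{$\varepsilon$-perturbation} is a function
\[
\Theta(t)=c\,t^p\exp\phi(\log t),
\]
where $c>0$ and $\phi$ is smooth and compactly supported, with $|\phi'|,|\phi''|\le\varepsilon$. The derivatives $\Theta'$ and $\Theta''$ have the signs of $p+\phi'$ and $(p+\phi')(p-1+\phi')+\phi''$, which are both positive. So $\Theta$ is increasing and convex. This computation does not use the compact support of $\phi$.

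\begin{lemma}\label{modular}
Let $\W$ be a system on $\Omega$ and let $0<\varepsilon\le(p-1)/4$. There are an integer $N$ and $\varepsilon$-perturbations $\Phi_x$ and $\Psi_x$, for $x\in\Omega$, such that the functionals
\[
\Phi(a)=\sum_x\Phi_x(|a(x)|)\quad\text{and}\quad\Psi(a)=\sum_x\Psi_x(|a(x)|)
\]
have these properties:
\begin{enumerate}[label=(\alph*)]
\item\label{ma} If $\kappa\ge1$, $G$ is flat, and $\|G\|_{\W,\kappa p}\le2$, then $\Psi(|Ga|^\kappa)\le7\cdot2^{\kappa p}\,\Phi(|a|^\kappa)$ for all $a$.
\item\label{mb} If $S_1,\dots,S_N$ are matrices such that $\sum_k\Phi(a_k)\le1$ implies $\sum_k\Psi(S_ka_k)\le1$, then their average $\bar S$ satisfies $\|\bar S\|_{\W,p}\le9$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let the pairs be $(v_j,w_j)$ for $j=1,\dots,d$. Choose $\Lambda\ge\max(2,|\Omega|)$ so that all the weights take values in $[1/\Lambda,\Lambda]$, and put $R=\Lambda^{3/p}$. Take a smooth, compactly supported $b:\mathbb R\to[0,1]$ with $b(0)=1$ and
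\[
2\log\Lambda\,\max(|b'|,|b''|)\le\min(\varepsilon,\log2/\log R).
\]
Choose an integer $L$ so large that, with $t_j=L^{-j/p}$, the functions $b_j(t)=b(\log(t/t_j))$ have disjoint supports. Let $N=L^d$ and
\[
V_x(t)=\Lambda\prod_j\big(v_j(x)/\Lambda\big)^{b_j(t)},\qquad W_x(t)=\Lambda^{-1}\prod_j\big(\Lambda w_j(x)\big)^{b_j(t)}.
\]
Then $\Phi_x(t)=t^pV_x(t)$ and $\Psi_x(t)=t^pW_x(t)$ are $\varepsilon$-perturbations. Note that $V_x(t_j)=v_j(x)$ and $W_x(t_j)=w_j(x)$. For every $t$, there is a $j$ such that $V_x(t)\ge v_j(x)$ and $W_x(t)\le w_j(x)$ for all $x$.

Let $U$ be any $V_x$ or $W_x$. It takes values in $[1/\Lambda,\Lambda]$, and it changes by a factor of at most $2$ when its argument changes by a factor of at most $R$. Treating $s\ge t/R$ and $s<t/R$ separately, we get, for $0<s\le Rt$,
\begin{equation}\label{compare}
s^pU(s)\le2s^pU(t)+\Lambda^{-2}t^p\quad\text{and}\quad s^pU(t)\le2s^pU(s)+\Lambda^{-2}t^p.
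\end{equation}
Summed over $\Omega$, the last terms contribute at most $t^p/\Lambda$.

For \ref{ma}, let $a\ne0$, $t=\max|a|^\kappa$ and $A=\Phi(|a|^\kappa)$. Then $A\ge t^p/\Lambda$ and, since $G$ is flat, $|Ga|^\kappa\le t$. Use \eqref{compare}, then the weighted inequality for the $j$ that goes with $t$, then \eqref{compare} again:
\begin{align*}
\Psi(|Ga|^\kappa)&\le2\sum_yW_y(t)|Ga(y)|^{\kappa p}+A\\
&\le2^{\kappa p+1}\sum_xV_x(t)|a(x)|^{\kappa p}+A\le(6\cdot2^{\kappa p}+1)A.
\end{align*}

For \ref{mb}, fix $j$ and suppose $\sum v_j|a|^p\le1$. Then $|a|\le\Lambda^{1/p}\le R$, so \eqref{compare} gives $\Phi(t_ja)\le3t_j^p$. By convexity, $\Phi(t_ja/3)\le t_j^p=L^{-j}$. Split $\{1,\dots,N\}$ into $L^{d-j}$ groups of size $L^j$. For each group, apply the hypothesis with $a_k=t_ja/3$ in the group and $a_k=0$ outside it. Add the results and use convexity to get
\[
\Psi(t_j\bar Sa/3)\le\frac1N\sum_k\Psi(t_jS_ka/3)\le L^{-j}=t_j^p.
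\]
Thus $z=|\bar Sa|/3$ satisfies $z\le\Lambda^{1/p}\le R$, and \eqref{compare} gives $\sum w_jz^p\le3$. Hence $\|\bar S\|_{\W,p}\le3^{1+1/p}\le9$.
\end{proof}

\section{An Orlicz Function for a Sequence of Systems}\label{orlicz}
We now place the functions of Lemma \ref{modular} at widely separated heights in a single Orlicz function. This device is familiar from the construction of universal Orlicz spaces; see \cite[Chapter 4]{LT}. Matrices for the systems will give operators on the couple, and operators on the couple will give back matrices.

Fix $q$ with $p<q\le\infty$, and fix a nondecreasing, unbounded function $\omega:[1,\infty)\to[1,\infty)$.

\begin{theorem}\label{transfer}
Let $\W_1,\W_2,\dots$ be systems. There is an Orlicz function $F$ such that $L^F$ is reflexive, $tF'(t)/F(t)\to p$ as $t\to\infty$, and
\begin{equation}\label{close}
t^p/\omega(t)\le F(t)\le t^p\omega(t)\quad\text{for }t\ge1.
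\end{equation}
In addition, there are nonnegative functions $f\in L^F$, $g_m$, and $\psi_m$ on $[0,1]$ with the following properties:
\begin{enumerate}[label=(\alph*)]
\item\label{ta} The $g_m$ are disjointly supported, $\int g_m\psi_m=1$, and $\sum_m\int|h|\psi_m\le\|h\|_q$ for all $h\in L^q$.
\item\label{tb} Let $\kappa\ge1$. For each $m$, let $G_m$ be flat with value $c_m$ and suppose $\|G_m\|_{\W_m,\kappa p}\le2$. Then there is an admissible operator $T$ on $((L^F)^{(\kappa)},L^{\kappa q})$ such that
\[
T(f^{1/\kappa})=\sum_mc_mg_m^{1/\kappa}.
\]
If every $G_m$ is nonnegative, then $T$ is positive.
\item\label{tc} If $S$ is an admissible contraction on $(L^F,L^q)$, there are matrices $\bar S_m$ with $\|\bar S_m\|_{\W_m,p}\le36$ and
\[
\sum_m\Big|\int(Sf)\psi_m-\sigma(\bar S_m)\Big|\le5.
\]
If $S$ is positive, then every $\bar S_m$ is nonnegative.
\end{enumerate}
\end{theorem}
\begin{proof}
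\textbf{A sequence space.} Apply Lemma \ref{modular} to $\W_m$, on its set $\Omega_m$, with $\varepsilon=(p-1)/(4m)$, and let $N_m$ be the resulting integer. Partition the positive integers into consecutive intervals $K_m$ with $|K_m|=N_m$. For $k\in K_m$, take two copies $A_k$ and $B_k$ of $\Omega_m$. Number the points of all these sets by $s=1,2,\dots$ in the order $B_1,A_1,B_2,A_2,\dots$. Let $\Theta_s=\Phi_x$ if $s$ is the copy of $x$ in some $A_k$, and $\Theta_s=\Psi_x$ if $s$ is the copy of $x$ in some $B_k$. Write $\Theta_s(t)=\theta_st^p\exp\phi_s(\log t)$. Let $\ell^\Theta$ be the sequence space with norm
\[
\|a\|_\Theta=\inf\Big\{\lambda>0:\sum_s\Theta_s(|a_s|/\lambda)\le1\Big\}.
\]
Choose $C_k\ge1$ so that $\|\chi_{A_k}\|_\Theta\le C_k$ and $|a_s|\le C_k\|a\|_\Theta$ for all $s\in B_k$ and $a\in\ell^\Theta$. Then choose $\alpha_l>0$, in turn, so that
\begin{equation}\label{alpha}
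\alpha_lC_l\le2^{-l}\quad\text{and}\quad\alpha_lC_l\le2^{-l}\alpha_k/C_k\ \text{ for all }k<l.
\end{equation}

\textbf{The Orlicz function.} Choose $\delta_s\in(0,1)$ so that $\phi_s$ is supported in $(\log\delta_s,-\log\delta_s)$, $\Theta_s(\delta_s)\le2^{-s}$, and $\Theta_s(1/\delta_s)\ge2$. We choose heights $u_s$ in turn. Put
\[
\mu_s=\theta_su_s^{-p}\quad\text{and}\quad\nu_s=u_s\mu_s^{1/q}.
\]
Since $q>p$, we have $\nu_s\to\infty$ as $u_s\to\infty$. Take $u_s$ so large that $[\delta_su_s,u_s/\delta_s]$ lies to the right of $1$ and of the earlier such intervals, that $\omega(\delta_su_s)\ge\exp\max|\phi_s|$, that $\mu_s\le2^{-s}$, and that
\begin{equation}\label{nu}
\nu_s\ge\frac{2^k}{\alpha_k}\Big(1+\sum_{s'<s}\nu_{s'}\Big),\quad\text{where }s\in A_k\cup B_k.
\end{equation}
In particular, $\nu_s$ increases with $s$. Define
\[
F(t)=t^p\exp\sum_s\phi_s(\log(t/u_s)).
\]
The summands have disjoint supports. So $F$ is convex and satisfies \eqref{close}. Also $tF'(t)/F(t)$ stays within $(p-1)/4$ of $p$ and tends to $p$. Hence $L^F$ is reflexive and $L^q\subseteq L^F$.

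\textbf{Two positive maps.} Take disjoint intervals $J_s\subseteq[0,1]$ with $|J_s|=\mu_s$. For $\kappa\ge1$, let
\[
\iota_\kappa a=\sum_sa_su_s^{1/\kappa}\chi_{J_s}\quad\text{and}\quad(\pi_\kappa h)_s=\frac1{u_s^{1/\kappa}\mu_s}\int_{J_s}h,
\]
and drop the subscript when $\kappa=1$. We have $\mu_sF(u_st)=\Theta_s(t)$ for $\delta_s\le t\le1/\delta_s$, and both sides increase with $t$. So if either of $\sum\Theta_s(|a_s|)$ and $\int F(|\iota a|)$ is at most $1$, then $|a_s|<1/\delta_s$ for all $s$, and the other is at most $1+\sum2^{-s}=2$. Therefore
\[
\tfrac12\|a\|_\Theta\le\|\iota a\|_F\le2\|a\|_\Theta.
\]
By Jensen's inequality, $\iota\pi$ is a contraction on $L^F$, so $\|\pi h\|_\Theta\le2\|h\|_F$. Since $|\iota_\kappa a|^\kappa=\iota(|a|^\kappa)$ and $|\pi_\kappa h|^\kappa\le\pi(|h|^\kappa)$, the maps $\iota_\kappa$ and $\pi_\kappa$ are bounded between $(\ell^\Theta)^{(\kappa)}$ and $(L^F)^{(\kappa)}$. Finally,
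\begin{equation}\label{Lq}
\|\iota_\kappa a\|_{\kappa q}=\big\|(\nu_s^{1/\kappa}a_s)\big\|_{\ell^{\kappa q}}\quad\text{and}\quad\big\|(\nu_s^{1/\kappa}(\pi_\kappa h)_s)\big\|_{\ell^{\kappa q}}\le\|h\|_{\kappa q}.
\end{equation}

\textbf{The test functions.} Let $\hat f_k=\iota\chi_{A_k}$ and $\hat g_k=\iota\chi_{B_k}$. Let $\hat\psi_k$ be the nonnegative function for which $\int h\hat\psi_k$ is the mean of $\pi h$ over $B_k$. Then $\|\hat f_k\|_F\le2C_k$ and $\|\hat f_k\|_q\le\sum_{s\in A_k}\nu_s$. By the choice of $C_k$, and by \eqref{nu} and \eqref{Lq},
\begin{equation}\label{psi}
\int|h|\hat\psi_k\le2C_k\|h\|_F\quad\text{and}\quad\int|h|\hat\psi_k\le\frac{2^{-k}\alpha_k\|h\|_q}{1+\sum_{l<k}\|\hat f_l\|_q}.
\end{equation}
Set
\[
f=\sum_k\alpha_k\hat f_k,\qquad g_m=\sum_{k\in K_m}\alpha_k\hat g_k,\qquad\psi_m=\frac1{N_m}\sum_{k\in K_m}\frac{\hat\psi_k}{\alpha_k}.
\]
By \eqref{alpha}, $f\in L^F$. Since $\int\hat g_k\hat\psi_l$ is $1$ for $k=l$ and $0$ otherwise, \ref{ta} follows from \eqref{psi}.

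\textbf{From matrices to an operator.} For a sequence $a$, let $\mathbf Ga$ vanish on every $A_k$. On $B_k$, for $k\in K_m$, let it equal $G_m$ applied to the restriction of $a$ to $A_k$. Summing Lemma \ref{modular}\ref{ma} over $k$ shows that $\mathbf G$ is bounded on $(\ell^\Theta)^{(\kappa)}$. So $T=\iota_\kappa\mathbf G\pi_\kappa$ is bounded on $(L^F)^{(\kappa)}$. Each $G_m$ is a contraction on $\ell^{\kappa q}$, and every $\nu_s$ on $B_k$ is smaller than every $\nu_s$ on $A_k$. So \eqref{Lq} shows that $T$ is a contraction on $L^{\kappa q}$. The sequence $\pi_\kappa(f^{1/\kappa})$ is the constant $\alpha_k^{1/\kappa}$ on $A_k$, which gives the formula for $T(f^{1/\kappa})$. This proves \ref{tb}.

\textbf{From an operator to matrices.} Let $S$ be an admissible contraction. Then $\pi S\iota$ has norm at most $4$ on $\ell^\Theta$. Let $S_k$ be its block with columns in $A_k$ and rows in $B_k$, so that $\int(S\hat f_k)\hat\psi_k=\sigma(S_k)$. Fix $m$. The block diagonal operator formed from the $S_k$, $k\in K_m$, is the average over all signs $\epsilon_k$ of
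\[
\Big(\sum_{k\in K_m}\epsilon_k\chi_{B_k}\Big)\,\pi S\iota\,\Big(\sum_{k\in K_m}\epsilon_k\chi_{A_k}\Big),
\]
where the outer factors are multiplication operators. So it too has norm at most $4$. Lemma \ref{modular}\ref{mb}, applied to the matrices $S_k/4$, shows that $\bar S_m=N_m^{-1}\sum_{k\in K_m}S_k$ satisfies $\|\bar S_m\|_{\W_m,p}\le36$. It is nonnegative if $S$ is positive. Now
\[
\int(Sf)\psi_m-\sigma(\bar S_m)=\frac1{N_m}\sum_{k\in K_m}\frac1{\alpha_k}\int S\Big(\sum_{l\ne k}\alpha_l\hat f_l\Big)\hat\psi_k.
\]
We estimate the $k$th summand in two parts. Since $S$ is a contraction on $L^q$ and $\alpha_l\le1$, the second bound in \eqref{psi} shows that the terms with $l<k$ contribute at most $2^{-k}$. Since $S$ is a contraction on $L^F$, the first bound in \eqref{psi}, together with \eqref{alpha}, shows that the terms with $l>k$ contribute at most
\[
4\sum_{l>k}C_kC_l\alpha_l/\alpha_k\le4\cdot2^{-k}.
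\]
Summing over $k$ proves \ref{tc}.
\end{proof}

\section{Interpolation}\label{interp}
We keep the notation of Theorem \ref{transfer}. Let $\mathcal C$ be either the set of all admissible contractions on $(L^F,L^q)$ or the set of positive ones. Given a set $\mathcal M$ of positive integers, let $\psi=\sum_{m\in\mathcal M}\psi_m$, and let $Z(\mathcal C,\mathcal M)$ consist of those $h\in L^F$ for which
\[
\|h\|=\|h\|_F+\sup_{S\in\mathcal C}\int\big|S|h|\big|\,\psi
\]
is finite.

\begin{lemma}\label{space}
The space $Z=Z(\mathcal C,\mathcal M)$ has these properties:
\begin{enumerate}[label=(\alph*)]
\item\label{sa} It is u.r.i., it has the Fatou property, $L^q\subseteq Z\subseteq L^F$, and every member of $\mathcal C$ is a contraction on $Z$.
\item\label{sb} If $c_m\ge0$ and $\sum_{m\in\mathcal M}c_m=\infty$, then $\sum_mc_mg_m\notin Z$.
\item\label{sc} Suppose $\eta_m\ge0$, $\sum_{m\in\mathcal M}\eta_m<\infty$, and $\sigma(S)\le\eta_m\|S\|_{\W_m,p}$ for every $m\in\mathcal M$ and every matrix $S$. Then $f\in Z$. If $\mathcal C$ is the set of positive contractions, the hypothesis is needed only for nonnegative matrices.
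\end{enumerate}
\end{lemma}
\begin{proof}
The set $\mathcal C$ is closed under composition. We claim that if $R\in\mathcal C$ and $|g|\le|Rh|$, then $|g|=R'|h|$ for some $R'\in\mathcal C$. If $\mathcal C$ contains all contractions, take $R'u=\theta R((\sgn h)u)$ for a suitable function $|\theta|\le1$. If $\mathcal C$ consists of the positive ones, then $|g|\le R|h|$, and we take $R'u=\theta Ru$ for a suitable $0\le\theta\le1$.

It follows that $\|g\|\le\|h\|$ whenever $|g|\le|Rh|$ with $R\in\mathcal C$. Taking $R=I$ gives the lattice property, and with it the triangle inequality. Taking $g=Rh$ shows that $R$ is a contraction on $Z$. Positive admissible contractions on $(L^1,L^\infty)$ belong to $\mathcal C$, so $Z$ is u.r.i.\ by the result quoted after \eqref{hlp}. Theorem \ref{transfer}\ref{ta} shows that $\|h\|\le\|h\|_F+\|h\|_q$, so $L^q\subseteq Z$.

If $0\le h_n\uparrow h$ and the norms $\|h_n\|$ are bounded, then $h\in L^F$ and $h_n\to h$ in $L^F$. For each $S\in\mathcal C$, a subsequence of $Sh_n$ converges to $Sh$ almost everywhere. Fatou's lemma gives $\|h\|\le\lim\|h_n\|$. So $Z$ has the Fatou property and is complete. This proves \ref{sa}.

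For \ref{sb}, take $S=I$ and use $\int g_m\psi_m=1$.

For \ref{sc}, let $S\in\mathcal C$. By the claim, $|Sf|=S'f$ for some $S'\in\mathcal C$. Theorem \ref{transfer}\ref{tc}, applied to $S'$, gives
\[
\int|Sf|\psi=\sum_{m\in\mathcal M}\int(S'f)\psi_m\le36\sum_{m\in\mathcal M}\eta_m+5.\qedhere
\]
\end{proof}

Our final theorem collects the consequences for a single couple.

\begin{theorem}\label{main}
Let $1<p<q\le\infty$, and let $\omega:[1,\infty)\to[1,\infty)$ be nondecreasing and unbounded. There is an Orlicz function $F$, with $L^F$ reflexive, $tF'(t)/F(t)\to p$, and $t^p/\omega(t)\le F(t)\le t^p\omega(t)$ for $t\ge1$, and there are u.r.i.\ spaces $Z_+$ and $Z$ on $[0,1]$ with the Fatou property, such that:
\begin{enumerate}[label=(\alph*)]
\item\label{Ma} $Z_+$ is an exact interpolation space of $(L^F,L^q)$ for positive operators, but it is not an interpolation space.
\item\label{Mb} There are an admissible operator $T$ on $(L^F,L^q)$ and a nonnegative $f\in L^F$ such that no monotone sublinear operator $N$, bounded on $L^F$ and on $L^q$, satisfies $|Tf|\le Nf$.
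\item\label{Mc} $Z$ is an exact interpolation space of $(L^F,L^q)$. For every $\kappa>1$, $Z^{(\kappa)}$ is not an interpolation space of $((L^F)^{(\kappa)},L^{\kappa q})$, even for positive operators.
\item\label{Md} For every $c>1$, some monotone quasilinear operator with constant $c$ is bounded on $L^F$ and on $L^q$ but takes a function in $Z$ outside $Z$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\W_{2n-1}$ be the system of Lemma \ref{hadamard} with $M=4^{n+1}$, and let $\W_{2n}$ be the $n$th system of Lemma \ref{average}. Apply Theorem \ref{transfer}. Let $Z_+$ be the space formed from the positive contractions and the odd integers. Let $Z$ be the space formed from all contractions and the even integers. Lemma \ref{space}\ref{sa} shows that both are u.r.i., have the Fatou property, and are exact in the stated senses. The constants $3\cdot4^{-(n+1)\delta}$ and $2^{-n}$ are summable, so Lemma \ref{space}\ref{sc} shows that $f\in Z_+$ and $f\in Z$.

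In Theorem \ref{transfer}\ref{tb}, take $\kappa=1$, let $G_m$ be the matrix of Lemma \ref{hadamard} for odd $m$, and let $G_m=0$ for even $m$. We get an admissible $T$ with $Tf=\sum c_mg_m$, where $c_m\ge1/4$ for odd $m$ and $c_m=0$ for even $m$. By Lemma \ref{space}\ref{sb}, $Tf\notin Z_+$. This proves \ref{Ma}.

Let $N$ be monotone sublinear and bounded on both spaces. The map $h\mapsto N(h^+)$ is sublinear on $L^F$ and dominates $\alpha f\mapsto\alpha Nf$ on $\mathbb Rf$. The Hahn--Banach--Kantorovich theorem gives a linear $S$ with $Sf=Nf$ and $Sh\le N(h^+)$ for all $h$. Applying this to $h$ and $-h$ shows that $0\le Sh\le Nh$ when $h\ge0$. So $S$ is positive and admissible, and $Nf=Sf\in Z_+$. Since $Tf\notin Z_+$, this proves \ref{Mb}.

Now fix $\kappa>1$. Let $G_m$ be the averaging matrix of Lemma \ref{average} for those even $m$ for which $\|G_m\|_{\W_m,\kappa p}\le2$, and let $G_m=0$ for all other $m$. The first case includes every large even $m$. Let $g$ be the sum of the corresponding $g_m$. Theorem \ref{transfer}\ref{tb} gives a positive admissible operator $T_\kappa$ on the convexified couple with $T_\kappa(f^{1/\kappa})=g^{1/\kappa}$. We have $f\in Z$, while $g\notin Z$ by Lemma \ref{space}\ref{sb}. So $T_\kappa$ does not preserve $Z^{(\kappa)}$, which proves \ref{Mc}.

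Finally, given $c>1$, choose $\kappa$ with $2^{\kappa-1}=c$ and set $Nh=(T_\kappa(h^{1/\kappa}))^\kappa$ for $h\ge0$. This map is positive homogeneous, order preserving, and bounded on $L^F$ and $L^q$. The inequalities $(a+b)^{1/\kappa}\le a^{1/\kappa}+b^{1/\kappa}$ and $(a+b)^\kappa\le2^{\kappa-1}(a^\kappa+b^\kappa)$ show that it is quasilinear with constant $c$. Since $Nf=g\notin Z$, this proves \ref{Md}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} C. D. Aliprantis and O. Burkinshaw, \emph{Positive Operators}, Springer, Dordrecht, 2006.
\bibitem{AC} E. Avni and M. Cwikel, \emph{Calder\'on couples of $p$-convexified Banach lattices}, arXiv:1107.3238.
\bibitem{BS} C. Bennett and R. Sharpley, \emph{Interpolation of Operators}, Academic Press, Boston, 1988.
\bibitem{Ca} A. P. Calder\'on, \emph{Spaces between $L^1$ and $L^\infty$ and the theorem of Marcinkiewicz}, Studia Math. \textbf{26} (1966), 273--299.
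\bibitem{CFK} R. Chill, A. Fiorenza and S. Kr\'ol, \emph{Interpolation of nonlinear positive or order preserving operators on Banach lattices}, arXiv:1810.09684.
\bibitem{Cw} M. Cwikel, \emph{Monotonicity properties of interpolation spaces}, Ark. Mat. \textbf{14} (1976), 213--236.
\bibitem{K} N. J. Kalton, \emph{Calder\'on couples of rearrangement invariant spaces}, Studia Math. \textbf{106} (1993), 233--277.
\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach Spaces I}, Springer, Berlin, 1977.
\bibitem{LS} G. G. Lorentz and T. Shimogaki, \emph{Interpolation theorems for the pairs of spaces $(L^p,L^\infty)$ and $(L^1,L^q)$}, Trans. Amer. Math. Soc. \textbf{159} (1971), 207--221.
\bibitem{Lo} G. Ya. Lozanovski\u{\i}, \emph{A remark on an interpolational theorem of Calder\'on}, Funct. Anal. Appl. \textbf{6} (1972), 333--334.
\bibitem{MS} M. Masty{\l}o and G. Sinnamon, \emph{A Calder\'on couple of down spaces}, J. Funct. Anal. \textbf{240} (2006), 192--225.
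\bibitem{O} V. I. Ovchinnikov, \emph{Interpolation theorems resulting from an inequality of Grothendieck}, Funct. Anal. Appl. \textbf{10} (1976), 287--294.
\bibitem{SS} A. Santacruz Hidalgo and G. Sinnamon, \emph{Core decreasing functions}, arXiv preprint, July 2023.
\bibitem{Sh} A. A. Sherstov, \emph{The pattern matrix method}, SIAM J. Comput. \textbf{40} (2011), 1969--2000.
\bibitem{Sp} G. Sparr, \emph{Interpolation of weighted $L_p$-spaces}, Studia Math. \textbf{62} (1978), 229--271.
\bibitem{Spe} E. Specker, \emph{Die Logik nicht gleichzeitig entscheidbarer Aussagen}, Dialectica \textbf{14} (1960), 239--246.
\bibitem{W} R. Whitley, \emph{Projecting $m$ onto $c_0$}, Amer. Math. Monthly \textbf{73} (1966), 285--286.
\end{thebibliography}
\end{document}
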